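\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bbm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\f}{\mathfrak f}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\comp}{\mathsf c}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{A short proof of the coincidence of critical points for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junk and Lacoin proved that the thresholds for strong and for very strong disorder of the
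directed polymer on $\bbZ^d$ are equal, and that weak disorder holds at this threshold when it
exceeds the $L^2$ critical point. Their theorem covers all environments with finite exponential
moments and all random walks with a finite moment of positive order. We give a short,
self-contained proof in the same generality. The main new ingredient is an elementary
inequality: above the $L^2$ critical point, the variance of the partition function at any bounded
stopping time is at most a constant times the expected sum of the squared point-to-point
partition functions at that time.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_k)_{k\ge0}$, with law $P$, be a random walk on $\bbZ^d$ with i.i.d.\ increments and
$X_0=0$. The size of its jumps is measured by the exponent
\begin{equation*}
 \eta\coloneqq-\limsup_{u\to\infty}\frac{\log P(|X_1|\ge u)}{\log u}\in[0,\infty].
\end{equation*}
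In particular $E[|X_1|^a]<\infty$ for $0<a<\eta$. The environment is an i.i.d.\ field
$\go=(\go_{k,x})_{k\ge1,x\in\bbZ^d}$ of non-constant real variables, with law $\bbP$, such that
$\gl(\beta)\coloneqq\log\bbE[e^{\beta\go_{1,0}}]$ is finite for all $\beta\in\bbR$. At inverse
temperature $\beta\ge0$, sites and paths receive the weights
\begin{equation*}
 \xi_{k,x}\coloneqq e^{\beta\go_{k,x}-\gl(\beta)}\quad\text{ and }\quad
 \Pi_n=\Pi_n(X)\coloneqq\prod_{k=1}^n\xi_{k,X_k}.
\end{equation*}
The normalized partition function and its point-to-point version are
\begin{equation*}
 W_n\coloneqq E[\Pi_n]\quad\text{ and }\quad
 \hat W_n(x)\coloneqq E\big[\Pi_n\ind_{\{X_n=x\}}\big].
\end{equation*}

The sequence $(W_n)$ is a positive martingale of mean one for the filtration
$\cF_n\coloneqq\sigma(\go_{k,x}\colon k\le n,\,x\in\bbZ^d)$, see \cite{B89}. Its limit is either
almost surely positive (\textit{weak disorder}) or almost surely zero (\textit{strong disorder}).
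One speaks of \textit{very strong disorder} when the free energy
\begin{equation*}
 \f(\beta)\coloneqq\lim_{n\to\infty}\frac1n\bbE[\log W_n]
 \overset{\text{a.s.}}{=}\lim_{n\to\infty}\frac1n\log W_n
\end{equation*}
is negative (see \cite[Proposition~2.5]{CSY03} for these limits). The two critical points
$\beta_c\le\bar\beta_c$ in $[0,\infty]$ are defined by the following properties, which are due to
Comets and Yoshida \cite{CY06} (see \cite[Section~1]{JL26} for the present setting).
\begin{itemize}
 \item[(a)] Disorder is weak for $\beta<\beta_c$ and strong for $\beta>\beta_c$.
 \item[(b)] We have $\{\beta\ge 0\colon\f(\beta)<0\}=(\bar\beta_c,\infty)$.
\end{itemize}

\smallskip

A third threshold comes from the second moment. Let $X'$ be an independent copy of $X$ and set
\begin{equation*}
 \chi=\chi(\beta)\coloneqq\mathrm{Var}(\xi_{1,0})=e^{\gl(2\beta)-2\gl(\beta)}-1,\qquad
 \delta_k\coloneqq\ind_{\{X_k=X'_k\}},\qquad g_k\coloneqq E^{\otimes2}[\delta_k].
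\end{equation*}
With the convention $0\cdot\infty=0$, the $L^2$ critical point is
\begin{equation}\label{defbeta2}
 \beta_2\coloneqq\sup\Big\{\beta\ge0\colon\chi(\beta)\sum_{k\ge1}g_k\le1\Big\}.
\end{equation}
Expanding the product in the identity
\begin{equation}\label{replica}
 \bbE\big[\Pi_n(X)\Pi_n(X')\big]=\prod_{k=1}^n(1+\chi\delta_k)
\end{equation}
gives $\sup_n\bbE[W_n^2]=\sum_{j\ge0}(\chi\sum_{k\ge1}g_k)^j$. Since $\chi$ is strictly
increasing, this is finite for $\beta<\beta_2$, and therefore $\beta_c\ge\beta_2$. General
background on the model can be found in \cite{C17}.

\section{Results}

\subsection{Equality of the two critical points}

The identity $\beta_c=\bar\beta_c$ was conjectured in \cite{CH06,CY06}. Junk and Lacoin proved it
first for the simple random walk in an environment bounded from above \cite{JL24}, and then in the
following form \cite[Theorem~2.1]{JL26}. Our purpose is to give a simpler proof.

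\begin{theorem}\label{main}
Assume that $\eta>0$. Then $\beta_c=\bar\beta_c$. If in addition $\beta_2<\beta_c<\infty$, then
disorder is weak at $\beta=\beta_c$.
\end{theorem}

Some condition on the tail of $X_1$ is needed, as shown by Viveros \cite{V23}. Apart from the facts
recalled in the introduction, which serve to formulate the theorem, no result on polymers is used
below without proof.

\subsection{Comparison with earlier work}

We keep the overall plan of \cite{JL24,JL26}. One shows that, in strong disorder above $\beta_2$,
some point-to-point partition function reaches the level $v$ with probability at least $c/v$.
Concatenation then produces an event which is rare but carries a comparatively large share of the
mean of the partition function, and such an event forces $\f(\beta)<0$. This plan, the statement of
the tail bound (Theorem~\ref{tail}) and the concatenation step are all due to Junk and Lacoin.

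\smallskip

The difficult part of their proof is the tail bound, and this is where our argument differs. In
\cite[Section~5]{JL26}, the bound is obtained by following the endpoint distribution $\hat W_n/W_n$
while $W_n$ climbs between two high levels. That analysis uses an overshoot estimate from a separate
paper \cite{JLtail} and exponential moment bounds for the martingale part of $\log W_n$. It also
uses drift, bracket and concentration estimates for a quadratic form in $\hat W_n/W_n$ built from a
truncated Green function, a type of functional which goes back to Carmona and Hu \cite{CH06}. The
method of Junk and Lacoin has since been adapted to a Brownian polymer in \cite{HXX26}.

\smallskip

We also exploit $\beta>\beta_2$ through a quadratic quantity, but we take the plain sum
$\sum_x\hat W_n(x)^2$ and do not normalize it. By positivity alone, its conditional mean at least
doubles after a fixed number of steps. Summing this fact up to a stopping time gives
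Proposition~\ref{variance}, which to our knowledge is new. The tail bound follows from it by
H\"older's inequality and a third moment computation, and none of the estimates listed above is
needed.

\smallskip

The passage from a rare event to $\f(\beta)<0$ combines the fractional moment bound of Comets and
Vargas \cite{CV06} with a penalization of the environment in the spirit of \cite{DGLT09,L10}. It is
a condensed form of the argument in \cite[Sections~3 and~4]{JL26}. A summable weight on $\bbZ^d$
takes the place of the spatial truncations made there.

\subsection{Organization of the paper}

Section~\ref{tools} contains a finite volume criterion and three one-step moment computations. In
Section~\ref{reduction} we deduce Theorem~\ref{main} from the tail bound, which is proved in
Section~\ref{tailproof}.

\section{Preliminary tools}\label{tools}

Define the shifts $(\theta_{n,y}\go)_{k,x}\coloneqq\go_{n+k,y+x}$ and write $\theta_{n,y}f$ for
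$f(\theta_{n,y}\go)$. The field $\theta_{n,y}\go$ has law $\bbP$ and is independent of $\cF_n$.
Splitting paths at time $n$ gives
\begin{equation}\label{flow}
 \hat W_{n+m}(x)=\sum_{y\in\bbZ^d}\hat W_n(y)\,\theta_{n,y}\hat W_m(x-y).
\end{equation}

\subsection{A finite volume criterion based on a rare event}

The assumption $\eta>0$ is used only in the next statement.

\begin{proposition}\label{criterion}
If $\eta>0$, there are constants $\gep,C_0>0$, depending only on the walk, with the following
property. Suppose that there exist integers $s,N\ge1$ and an event $B\in\cF_s$ with $\bbP(B)>0$
such that
\begin{equation}\label{crit}
 C_0Ns\Big((N\bbP(B))^{\gep}+e^{-N\bbE[W_s\ind_B]/2}\Big)<\frac14.
\end{equation}
Then $\f(\beta)<0$.
\end{proposition}

\begin{proof}
Set $a\coloneqq\min(\eta/2,1)$, $\gep\coloneqq a/(2d+2)$, $\gamma\coloneqq1/(1+\gep)$ and
$n\coloneqq Ns$. Let $\rho(x)\coloneqq c_d(1+|x|)^{-d-1}$, where $c_d$ is chosen so that
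$\sum_x\rho(x)=1/2$, and let $R\coloneqq\max_{0\le k\le n}\rho(X_k)^{-\gep}\ge1$. Since
$t\mapsto t^a$ is subadditive,
\begin{equation}\label{Rbound}
 E[R^2]\le c_d^{-2\gep}\,E\Big[1+\sum_{k=1}^n|X_k-X_{k-1}|^a\Big]\le C_0n,
 \qquad C_0\coloneqq c_d^{-2\gep}\big(1+E[|X_1|^a]\big).
\end{equation}
We record the translates of $B$ that occur through the variable
\begin{equation*}
 F\coloneqq1+\frac1{N\bbP(B)}\sum_{j=0}^{N-1}\sum_{y\in\bbZ^d}\rho(y)\ind_B(\theta_{js,y}\go),
\end{equation*}
whose mean is $3/2$. For $z\ge0$ and $t>0$ we have $z^\gamma\le t+zt^{-\gep}$, because $z^\gamma>t$
implies $z^\gamma=z(z^\gamma)^{-\gep}<zt^{-\gep}$. With $z=\hat W_n(x)$ and $t=\rho(x)F$, this
yields
\begin{equation}\label{young}
 \Gamma\coloneqq\sum_{x\in\bbZ^d}\bbE\big[\hat W_n(x)^\gamma\big]
 \le\frac34+\bbE\otimes E\big[\Pi_nRF^{-\gep}\big].
\end{equation}

Let $J\coloneqq\prod_{j=0}^{N-1}\ind_{B^\comp}(\theta_{js,X_{js}}\go)$. If $J=0$, then
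$F\ge\rho(X_{js})/(N\bbP(B))$ for some $j<N$. If $J=1$, we simply use $F\ge1$. In both cases
\begin{equation}\label{Fbound}
 F^{-\gep}\le R\,(N\bbP(B))^{\gep}+J.
\end{equation}
For a fixed path $X$, the independence of the $N$ time slabs of the environment gives
\begin{equation*}
 \bbE[\Pi_nJ]=\prod_{j=0}^{N-1}h\big((X_{js+k}-X_{js})_{0\le k\le s}\big),
 \quad\text{ where }\quad h(X)\coloneqq\bbE\big[\Pi_s(X)\ind_{B^\comp}\big].
\end{equation*}
Under $P$ these factors are i.i.d.\ with mean $1-\bbE[W_s\ind_B]$, so that
$\bbE\otimes E[\Pi_nJ]\le e^{-N\bbE[W_s\ind_B]}$. We now insert \eqref{Fbound} into \eqref{young}.
Using $\bbE[\Pi_n]=1$, and the Cauchy--Schwarz inequality for the term containing $J$, we get
\begin{equation*}
 \Gamma\le\frac34+E[R^2]\,(N\bbP(B))^{\gep}+E[R^2]^{1/2}\,e^{-N\bbE[W_s\ind_B]/2}.
\end{equation*}
As $E[R^2]^{1/2}\le E[R^2]$, it follows from \eqref{Rbound} and \eqref{crit} that $\Gamma<1$.

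Finally, the subadditivity of $t\mapsto t^\gamma$ and repeated use of \eqref{flow} give
$\bbE[W_{\ell n}^\gamma]\le\sum_x\bbE[\hat W_{\ell n}(x)^\gamma]\le\Gamma^\ell$ for every
$\ell\ge1$. By Jensen's inequality, $\f(\beta)\le(\gamma n)^{-1}\log\Gamma<0$.
\end{proof}

\subsection{One-step moment computations}

The central quantity in our argument is
\begin{equation*}
 S_n\coloneqq\sum_{x\in\bbZ^d}\hat W_n(x)^2.
\end{equation*}
We have $S_n\le W_n^2$ and, by Jensen's inequality, $\bbE[W_n^3]\le\bbE[\xi_{1,0}^3]^n$. Hence
$S_n$, $W_n^2$ and $W_n^3$ are integrable, also when $n$ is replaced by a bounded stopping time.

\begin{lemma}\label{onestep}
Let $\beta>0$ and $\kappa\coloneqq3+\bbE[|\xi_{1,0}-1|^3]/\chi$. For all $n\ge0$,
\begin{align}
 \bbE[S_{n+1}\mid\cF_n]&\le(1+\chi)S_n,\label{stepS}\\
 \bbE[W_{n+1}^2-W_n^2\mid\cF_n]&\le\chi S_n,\label{step2}\\
 \bbE[W_{n+1}^3-W_n^3\mid\cF_n]&\le\kappa W_n\,\bbE[W_{n+1}^2-W_n^2\mid\cF_n].\label{step3}
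\end{align}
\end{lemma}

\begin{proof}
Let $Y(x)\coloneqq\sum_y\hat W_n(y)P(X_1=x-y)$, which is $\cF_n$-measurable, and let
$V\coloneqq\sum_xY(x)^2$. Then $\sum_xY(x)=W_n$, and $V\le S_n$ by Jensen's inequality. Moreover
\begin{equation*}
 \hat W_{n+1}(x)=Y(x)\xi_{n+1,x}\quad\text{ and }\quad W_{n+1}=W_n+\sum_xY(x)(\xi_{n+1,x}-1).
\end{equation*}
Given $\cF_n$, the terms of the last series are independent and centered, and the series converges
in $L^3$. The left-hand sides of \eqref{stepS}, \eqref{step2} and \eqref{step3} are therefore equal,
respectively, to
\begin{equation*}
 (1+\chi)V,\qquad\chi V\qquad\text{and}\qquad3\chi W_nV+\bbE[(\xi_{1,0}-1)^3]\sum_xY(x)^3.
\end{equation*}
It remains to note that $\sum_xY(x)^3\le W_nV$.
\end{proof}

\section{Reduction of Theorem~\ref{main} to a tail bound}\label{reduction}

As in \cite{JL26}, it suffices to show that, when $\eta>0$,
\begin{equation}\label{key}
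 \beta>\beta_2\ \text{ and strong disorder at }\beta\quad\Longrightarrow\quad\f(\beta)<0.
\end{equation}
Indeed, since $\beta_c\ge\beta_2$, this applies to every $\beta>\beta_c$ and gives
$\bar\beta_c\le\beta_c$, hence $\bar\beta_c=\beta_c$. If $\beta_2<\beta_c<\infty$, then strong
disorder at $\beta_c$ would give $\f(\bar\beta_c)<0$, contradicting (b).

\smallskip

The event to which we apply Proposition~\ref{criterion} comes from the following bound, a finite
horizon form of \cite[Theorem~4.4]{JL26}. What matters is that $c$ does not depend on $v$. No
control on $T$ is required.

\begin{theorem}\label{tail}
Assume that $\beta>\beta_2$ and that disorder is strong. There is $c>0$ such that for every $v\ge1$
one can find an integer $T\ge1$ with
\begin{equation}\label{tailbound}
 \bbP\Big(\max_{n\le T,\ x\in\bbZ^d}\hat W_n(x)\ge v\Big)\ge\frac cv.
\end{equation}
\end{theorem}

\begin{proof}[Proof of \eqref{key} assuming Theorem~\ref{tail}]
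With $c$ as above and $\gep$ from Proposition~\ref{criterion}, set $b\coloneqq\lceil2/c\rceil$ and
$v\coloneqq b(2b)^{1/\gep}$. Fix $T$ such that \eqref{tailbound} holds. For $k\ge1$, consider the
events
\begin{equation*}
 A_k\coloneqq\Big\{\max_{n\le kT,\ x\in\bbZ^d}\hat W_n(x)\ge v^k\Big\}\ \subset\
 B_k\coloneqq\Big\{\max_{n\le kT}W_n\ge v^k\Big\}.
\end{equation*}
Partition $A_k$ according to the first pair $(n,y)$ such that $\hat W_n(y)\ge v^k$, where pairs are
ordered by time and then by a fixed enumeration of $\bbZ^d$. The part indexed by $(n,y)$ belongs to
$\cF_n$, so it is independent of $\{\theta_{n,y}\go\in A_1\}$. By \eqref{flow}, its intersection
with that event is contained in $A_{k+1}$. Thus $\bbP(A_{k+1})\ge\bbP(A_k)\bbP(A_1)$, and
$\bbP(B_k)\ge\bbP(A_k)\ge(c/v)^k$. Together with Doob's maximal inequality, this gives
\begin{equation*}
 c^k\le v^k\,\bbP(B_k)\le\bbE[W_{kT}\ind_{B_k}]\le1.
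\end{equation*}
Now take $B=B_k$, $s=kT$ and $N=b^k$. Then $(N\bbP(B))^\gep\le(b/v)^{k\gep}=(2b)^{-k}$ and
$N\bbE[W_s\ind_B]\ge2^k$. The left-hand side of \eqref{crit} is thus at most
\begin{equation*}
 C_0kT\big(2^{-k}+b^ke^{-2^{k-1}}\big),
\end{equation*}
which tends to zero as $k\to\infty$. Proposition~\ref{criterion} yields $\f(\beta)<0$.
\end{proof}

\section{Proof of Theorem~\ref{tail}}\label{tailproof}

\subsection{Overview}

Each of the two hypotheses of Theorem~\ref{tail} is used for one estimate. The condition
$\beta>\beta_2$ ensures that the stopped partition function cannot have a large variance unless $S$
has a large mean at the same stopping time.

\begin{proposition}\label{variance}
If $\beta>\beta_2$, there is $C_1\ge1$ such that, for every bounded stopping time $\tau$,
\begin{equation*}
 \bbE[W_\tau^2]-1\le C_1\bbE[S_\tau].
\end{equation*}
\end{proposition}

Strong disorder provides a stopping time at which the second moment is large while the third moment
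remains under control.

\begin{lemma}\label{hitting}
If disorder is strong, then for every $u\ge1$ there is a bounded stopping time $\tau$ such that
\begin{equation*}
 \bbE[W_\tau^2]\ge u/2\quad\text{ and }\quad\bbE[W_\tau^3]\le(\kappa u)^2.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tail}]
Given $v\ge1$, let $\tau$ be given by Lemma~\ref{hitting} for $u\coloneqq6C_1v$. By
Proposition~\ref{variance},
\begin{equation*}
 \bbE[S_\tau]\ge(3C_1v-1)/C_1\ge2v.
\end{equation*}
Let $L\coloneqq\{\max_x\hat W_\tau(x)\ge v\}$. We have $S_\tau\le vW_\tau$ outside $L$, and
$S_\tau\le W_\tau^2$ everywhere. Since $\bbE[W_\tau]=1$, H\"older's inequality gives
\begin{equation*}
 2v\le\bbE[S_\tau]\le v+\bbE[W_\tau^2\ind_L]\le v+(\kappa u)^{4/3}\,\bbP(L)^{1/3}.
\end{equation*}
Hence $\bbP(L)\ge v^3(\kappa u)^{-4}$. This proves \eqref{tailbound} with $c=(6\kappa C_1)^{-4}$ and
any integer $T\ge1$ that bounds $\tau$.
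\end{proof}

\subsection{Proof of Proposition~\ref{variance}}

We first find $m\ge1$ such that $\bbE[S_m]\ge2$. By \eqref{replica} and the Markov property of
$X-X'$, we have for $n\ge1$
\begin{equation*}
 \bbE[S_n]=E^{\otimes2}\Big[\delta_n\prod_{k=1}^n(1+\chi\delta_k)\Big]
 \ge\sum_{j\ge1}\ \sum_{0=n_0<n_1<\dots<n_j=n}\ \prod_{i=1}^j\chi g_{n_i-n_{i-1}},
\end{equation*}
where we have expanded the product and kept the terms containing $\chi\delta_n$. Since
$\beta>\beta_2$, \eqref{defbeta2} and monotone convergence provide $r\in(0,1)$ with
$\chi\sum_{k\ge1}r^kg_k\ge1$. Therefore
\begin{equation*}
 \sum_{n\ge1}r^n\,\bbE[S_n]\ge\sum_{j\ge1}\Big(\chi\sum_{k\ge1}r^kg_k\Big)^j=\infty.
\end{equation*}
The sequence $(\bbE[S_n])$ is thus unbounded, and we can fix $m$ as required.

\smallskip

Next we square \eqref{flow}, discard the cross terms, which are nonnegative, and sum over $x$. This
gives $S_{n+m}\ge\sum_y\hat W_n(y)^2\,\theta_{n,y}S_m$, and so
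\begin{equation}\label{doubling}
 \bbE[S_{n+m}\mid\cF_n]\ge2S_n\quad\text{ for all }n\ge0.
\end{equation}
Let $\Sigma\coloneqq\bbE\big[\sum_{n=0}^{\tau-1}S_n\big]$, which is finite because $\tau$ is
bounded. We multiply \eqref{doubling} by the $\cF_n$-measurable variable $\ind_{\{n<\tau\}}$, take
expectations and sum over $n$, to obtain
\begin{equation*}
 2\Sigma\le\bbE\Big[\sum_{n=m}^{\tau+m-1}S_n\Big]\le\Sigma+\sum_{j=0}^{m-1}\bbE[S_{\tau+j}].
\end{equation*}
Iterating \eqref{stepS} on each event $\{\tau=n\}$ shows that
$\bbE[S_{\tau+j}]\le(1+\chi)^j\,\bbE[S_\tau]$. Summing \eqref{step2} over $n<\tau$, we conclude that
\begin{equation*}
 \bbE[W_\tau^2]-1\le\chi\Sigma\le\chi\sum_{j=0}^{m-1}(1+\chi)^j\,\bbE[S_\tau]
 \le(1+\chi)^m\,\bbE[S_\tau].
\end{equation*}
This is the claim, with $C_1=(1+\chi)^m$.\qed

\subsection{Proof of Lemma~\ref{hitting}}

Since $W_n\to0$ almost surely, dominated convergence gives an integer $T$ with
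$\bbE[\min(W_T,u)]\le1/2$. Let $\tau\coloneqq\min\big(T,\inf\{n\ge0\colon W_n\ge u\}\big)$. We have
$\bbE[W_\tau]=1$, and $\tau=T$ on the event $\{W_\tau<u\}$. Hence
\begin{equation*}
 \bbE[W_\tau^2]\ge u\,\bbE\big[W_\tau\ind_{\{W_\tau\ge u\}}\big]
 \ge u\big(1-\bbE[\min(W_T,u)]\big)\ge u/2.
\end{equation*}
For $n<\tau$ we have $W_n<u$, so summing \eqref{step3} over $n<\tau$ gives
$\bbE[W_\tau^3]-1\le\kappa u\,(\bbE[W_\tau^2]-1)$. Using $\kappa u\ge1$ and then the
Cauchy--Schwarz inequality, we deduce that
\begin{equation*}
 \bbE[W_\tau^3]\le\kappa u\,\bbE[W_\tau^2]\le\kappa u\,\bbE[W_\tau]^{1/2}\,\bbE[W_\tau^3]^{1/2}
 =\kappa u\,\bbE[W_\tau^3]^{1/2}.
\end{equation*}
As $\bbE[W_\tau^3]$ is finite, it is at most $(\kappa u)^2$.\qed

\begin{remark}
The proof of \eqref{key} uses only that the weights $\xi_{k,x}$ are i.i.d.\ and nonnegative, with
mean one and a finite third moment. For any such weights it shows the following. If $\eta>0$,
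$\chi\sum_{k\ge1}g_k>1$ and $W_n\to0$ almost surely, then $\bbE[W_n^\gamma]$ decays exponentially
for some $\gamma\in(0,1)$.
\end{remark}

\end{document}
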